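\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Stochastic gravitational wave background from core collapse with gravitationally lensed neutrino emission}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The decihertz gravitational wave background of core-collapse supernovae is generated by anisotropic neutrino emission. The signal depends on the anisotropy at infinity, which neutrinos acquire only after being deflected by the newborn neutron star. We derive the response of the background to a brightness pattern on the neutrinosphere in the Schwarzschild geometry, with explicit error bounds. The quadrupole, which we prove to be the most efficient multipole, is strongly suppressed. At compactness $2GM/Rc^2=0.35$, its background is lower than for straight rays by a factor of at least 3.6 for every plane-parallel atmosphere with a concave source function, and of at least 6.0 for the Eddington atmosphere. Relative to radial rays, the factors are 22 and 57. We then obtain an upper envelope for $\Omega_{gw}(f)$ that requires no waveform and is asymptotically attained at both low and high frequencies. For an illustrative cooling phase with 10\% surface contrast, the envelope is $6\times10^{-18}$, against $2\times10^{-16}$ for radial rays. The suppression does not apply to anisotropy created far above the star, or to the kilohertz signal from matter motion.
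\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) leave their sources almost without absorption and give access to regions that light cannot probe. Since the first detection \cite{gw150914}, the search has widened from individual mergers to the stochastic gravitational wave background (SGWB) formed by unresolved sources. The standard search cross-correlates two detectors \cite{allen}. Planned decihertz instruments aim to use it to find a background from inflation, and for this they need reliable predictions of the astrophysical foregrounds.

Core-collapse supernovae (CCSNe) are one such foreground. The collapse leaves a proto-neutron star (PNS), which contracts over a few seconds while emitting about $3\times10^{53}$ erg in neutrinos. Matter motion produces GWs up to kilohertz frequencies. Anisotropy of the neutrino emission adds a slow signal with memory \cite{epstein,turner,mj97}. Buonanno et al.\ \cite{buonanno} estimated the resulting SGWB, and Refs.~\cite{crocker,finkel} refined its high-frequency part. Roy Chowdhury and Khlopov \cite{rck} fitted a multi-peak spectrum, normalized by the neutrino energy and a free asymmetry parameter. They found $\Omega_{gw}\sim10^{-12}$ near 650 Hz and pointed to the need for better constraints at low frequency. The most complete low-frequency estimate known to us is that of Rojewski and Lunardini \cite{fog}. From twenty multi-second simulations \cite{choi}, they found a ``neutrino fog'' with $\Omega_{gw}\sim10^{-16}$ near 0.1 Hz, which may compete with the inflationary signal.

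These studies take the neutrino anisotropy as an input, and its value depends on how the neutrinos are propagated. Ray-by-ray transport evolves only radial fluxes \cite{mjw,lella}. M\"uller et al.\ \cite{mjw} used the radial flux for the GW amplitude. For the observable neutrino luminosity they included limb darkening, but explicitly set ray bending aside. Numerical ray tracing has been applied to particular models \cite{kotake09,kotake12}. Bending of PNS neutrinos has been studied for pair annihilation \cite{salmonson} and for flavor conversion \cite{yang}. In X-ray astronomy it is known to weaken the pulsations of hot spots \cite{pfc}, and to affect the second harmonic more than the first \cite{wml}. A convenient description is Beloborodov's approximate cosine relation \cite{belo}, whose accuracy has been examined by series expansion and numerically \cite{belo,poutanen}. We have found no analytic treatment of the consequences for neutrino memory or for its background.

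In this work we supply that treatment. We turn the cosine relation into a two-sided inequality and use it to bound every multipole of the GW source, for a whole class of atmospheres. For emission from the neutrinosphere, the free asymmetry parameter is thereby replaced by a calculable response, and the fitted spectrum by an envelope that holds for every time history. Our results concern the neutrino component of the SGWB. No simulations are used.

Section~\ref{s2} gives the waveform and the bounds on the response. Section~\ref{s3} fixes the event rate. Section~\ref{s4} derives the background, and Sec.~\ref{s5} its detectability. Section~\ref{s6} discusses the scope of the results. The bounds of Sec.~\ref{s2} are proved in the two appendices.

\section{Representation of the neutrino-driven waveform}\label{s2}

At distance $D$, the neutrino signal is usually written as \cite{epstein,mj97}
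\begin{equation}
h_{+,\times}(t)=\frac{2G}{c^4D}\int_{-\infty}^{t}dt'\,L(t')\,\alpha_{+,\times}(t'),\label{strain}
\end{equation}
where $t$ is retarded time, $L$ is the luminosity at infinity, and $\alpha_{+,\times}$ are the asymmetry parameters. To see which anisotropy enters for a relativistic source, we use the Bondi balance law \cite{fn}. With $G=c=1$,
\begin{equation}
\partial_t m=\tfrac14D^AD^BN_{AB}-\tfrac18N_{AB}N^{AB}-4\pi\frac{dL}{d\Omega}.\label{bondi}
\end{equation}
Here $m$ is the mass aspect, $N_{AB}$ is the news tensor, and $D_A$ is the derivative on the unit sphere with metric $\gamma_{AB}$. We define the neutrino signal as the electric-parity solution of $D^AD^BN_{AB}=16\pi(dL/d\Omega)_{l\ge2}$. This is the null part of the memory \cite{bg}, and it is the signal computed by Epstein's formula. It depends on the directions of the neutrinos \emph{at infinity}.

Let $\mathcal Y_{lm}$ be real spherical harmonics with unit mean square. We write
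\begin{equation}
\frac{dL}{d\Omega}=\frac{L}{4\pi}\Big[1+\sum_{l\ge1,m}d_{lm}\mathcal Y_{lm}\Big],\quad
\kappa_l=\frac{(l-2)!}{(l+2)!}.
\end{equation}
The tensors $T^{lm}_{AB}=(D_AD_B-\frac12\gamma_{AB}D^CD_C)\mathcal Y_{lm}$ are orthogonal. They have mean square $1/(2\kappa_l)$ and obey $D^AD^BT^{lm}_{AB}=\mathcal Y_{lm}/(2\kappa_l)$. Hence $N_{AB}=8L\sum\kappa_ld_{lm}T^{lm}_{AB}$. The GW power $(32\pi)^{-1}\oint N_{AB}N^{AB}d\Omega$ and its one-sided spectrum are then
\begin{align}
\dot E_{gw}&=\frac{G}{c^5}L^2\bar\alpha^2,\qquad \bar\alpha^2=4\sum_{l\ge2,m}\kappa_l\,d_{lm}^2,\label{power}\\
\frac{dE_{gw}}{df_s}&=\frac{8G}{c^5}\sum_{l\ge2,m}\kappa_l\Big|\int dt\,e^{-2\pi if_st}L\,d_{lm}\Big|^2,\label{spectrum}
\end{align}
where $\bar\alpha^2$ is the sky average of $\alpha_+^2+\alpha_\times^2$. As a check, a single beam has $\sum_md_{lm}^2=2l+1$. The identity
\begin{equation}
(2l+1)\kappa_l=\frac1{(l-1)(l+1)}-\frac1{l(l+2)}\label{tele}
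\end{equation}
gives $\bar\alpha^2=4/3$, the average of Epstein's pattern $(1+\cos\theta)^2$.

We make three assumptions about the emission.

(i) Neutrinos leave a sphere of areal radius $R(t)$ and then follow Schwarzschild null geodesics. The compactness satisfies
\begin{equation}
u=\frac{2GM}{Rc^2}\le0.4,\qquad\text{and we set}\quad g=\frac1{1-u}.
\end{equation}

(ii) The outgoing intensity is the product of a surface pattern $1+\sum_{l\ge1,m}\delta_{lm}(t)\mathcal Y_{lm}\ge0$ and a limb-darkening law $I(\mu)$. Here $\mu$ is the cosine of the angle to the normal. The law is \emph{admissible}: $I$ is continuous, nonnegative, nondecreasing and concave, and $\mu I$ is convex.

(iii) The emission changes slowly compared with $R/c$, so differences in travel time are neglected. This restricts us to $f_s\ll c/(2\pi R)$, which is about 4 kHz for $R=12$ km.

Admissibility holds for any plane-parallel atmosphere whose isotropic source function $S(\zeta)\ge0$ is increasing and concave in the optical depth $\zeta$. Indeed, $I(\mu)=\int_0^\infty S(\mu x)e^{-x}dx$ inherits these properties, and
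\begin{equation}
\mu I(\mu)=S(0)\,\mu+\int_0^\infty S'(\zeta)\,\mu e^{-\zeta/\mu}d\zeta
\end{equation}
is a positive combination of convex functions. The class includes isotropic emission, the steep law $I\propto\mu$, and the Eddington law $I\propto1+3\mu/2$ used for neutrinos in Ref.~\cite{mjw}. We normalize $\int_0^1\mu I\,d\mu=1$ and write $\langle F\rangle=\int_0^1F\mu I\,d\mu$.

A neutrino emitted with cosine $\mu$ reaches infinity at an angle $\psi(\mu,u)$ from the radial direction at its point of emission. All rays suffer the same redshift. The average of $\mathcal Y_{lm}$ over a cone of half-angle $\psi$ is $P_l(\cos\psi)$ times its value on the axis. Therefore
\begin{equation}
d_{lm}=a_l(u)\,\delta_{lm},\qquad a_l(u)=\langle P_l(\cos\psi)\rangle.\label{transfer}
\end{equation}
Straight rays correspond to $a_l(0)$, and radial rays to $a_l=1$. Species with different neutrinospheres add linearly in $Ld_{lm}$.

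We now state four bounds on the response. They hold for every admissible law and every $u\le0.4$, and involve the small quantity
\begin{equation}
\varepsilon(u)=\frac{u^2}{69\sqrt{1-2u}}<0.0052.\label{eps}
\end{equation}

\emph{First}, the quadrupole response has a closed form up to a controlled error. With $y=1-\mu$,
\begin{equation}
|a_2-\hat a_2|\le\tfrac32\varepsilon,\qquad
\hat a_2=1-3g\langle y\rangle+\tfrac32g^2\langle y^2\rangle.\label{R1}
\end{equation}
Isotropic emission gives $\hat a_2=(1-g/2)^2$. The Eddington law gives $\hat a_2=1-7g/8+g^2/5$.

\emph{Second}, bending reduces this response for every admissible law. We have $1/4\le a_2(0)\le2/5$, $a_2(u)>0$, and
\begin{gather}
(2-g)^2-6\varepsilon\le\frac{a_2(u)}{a_2(0)}\le\sigma(u),\label{R2}\\
\sigma(u)=\frac{20-15g+3g^2}{8}+6\varepsilon.\nonumber
\end{gather}
The function $\sigma$ decreases from $\sigma(0)=1$. Apart from the terms in $\varepsilon$, both bounds are optimal. The lower one is reached by isotropic emission and the upper one by $I\propto\mu$.

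\emph{Third}, the weakened quadrupole is still the most efficient multipole:
\begin{equation}
\kappa_l\,a_l^2\le\frac{\kappa_2}{5}(\hat a_2+3\varepsilon)^2\le\kappa_2\,a_2^2\qquad(l\ge3).\label{R3}
\end{equation}
If the rms surface contrast $(\sum\delta_{lm}^2)^{1/2}$ is at most $\delta$, Eq.~\eqref{power} with $\kappa_2=1/24$ therefore gives
\begin{equation}
\bar\alpha\le\frac{a_2\,\delta}{\sqrt6}.\label{alpha}
\end{equation}
Equality holds for a pure quadrupole of contrast $\delta$.

\emph{Fourth}, for $u>0$ and any nonnegative pattern, however concentrated,
\begin{equation}
\bar\alpha\le\frac{2\hat a_2}{\sqrt3}+2\varepsilon\sqrt{1+2\ln\lceil2/\varepsilon\rceil}.\label{R4}
\end{equation}
At $u=0.35$ this gives $\bar\alpha<0.26$ for every admissible law, and $\bar\alpha<0.18$ for the Eddington law. The corresponding maximum for radial rays is $2/\sqrt3\simeq1.15$.

Table~\ref{t1} evaluates Eqs.~\eqref{R1} and \eqref{R2}. The suppression is large because bending carries neutrinos towards $\psi\simeq\pi/2$, where $P_2$ is negative and cancels much of the contribution of nearly radial rays.

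\begin{table}[tp]
\caption{Quadrupole response for the Eddington law, and lower bounds on the factor by which the quadrupole GW power is reduced relative to straight and radial rays. ``Any'' refers to every admissible law. Radii are for $M=1.4\,M_\odot$. Bounds are rounded conservatively.}\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
 & & & \multicolumn{2}{c}{Straight} & \multicolumn{2}{c}{Radial}\\
$u$ & $R$ [km] & $a_2$ (Edd.) & Edd. & Any & Edd. & Any\\
\hline
0    & --  & 0.325        & 1   & 1   & 9.4 & 6.2\\
0.10 & 41  & 0.274--0.275 & 1.3 & 1.2 & 13  & 8.0\\
0.20 & 21  & 0.217--0.220 & 2.1 & 1.7 & 20  & 11\\
0.25 & 17  & 0.186--0.191 & 2.9 & 2.1 & 27  & 13\\
0.30 & 14  & 0.155--0.162 & 4.0 & 2.7 & 38  & 17\\
0.35 & 12  & 0.122--0.133 & 6.0 & 3.6 & 57  & 22\\
0.40 & 10  & 0.089--0.105 & 9.5 & 4.9 & 90  & 31\\
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Star Formation Rate}\label{s3}

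We take the collapse rate per comoving volume to be $\lambda_{cc}R_*(z)$. As in Ref.~\cite{rck}, $\lambda_{cc}=0.00549\,M_\odot^{-1}$, which corresponds to progenitors of 8--25 $M_\odot$. For the star formation rate (SFR) we use the fit of Madau and Dickinson \cite{md},
\begin{equation}
R_*(z)=\frac{0.015\,(1+z)^{2.7}}{1+[(1+z)/2.9]^{5.6}}\ M_\odot\,{\rm yr^{-1}Mpc^{-3}}.
\end{equation}
The number of events per comoving volume and per unit redshift is
\begin{equation}
n(z)=\frac{\lambda_{cc}R_*(z)}{H_0(1+z)\sqrt{\Omega_m(1+z)^3+\Omega_\Lambda}},
\end{equation}
with $H_0=67.66$ km/s/Mpc, $\Omega_m=0.315$ and $\Omega_\Lambda=0.685$. Only its integral and its maximum are needed:
\begin{align}
N&=\int_0^\infty n\,dz\simeq4.4\times10^6\ {\rm Mpc^{-3}},\\
n_*&=n(z_*)\simeq1.9\times10^6\ {\rm Mpc^{-3}},\quad z_*\simeq0.95.
\end{align}
The first value follows from Simpson's rule with step 0.5 on $0\le z\le4$, plus a power-law tail of about 3\%. Another SFR changes these two numbers, but none of the suppression factors.

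\section{SGWB from lensed neutrino emission}\label{s4}

For identical, randomly oriented sources, the background is \cite{phinney}
\begin{equation}
\Omega_{gw}(f)=\frac{f}{\rho_c}\int_0^\infty dz\,n(z)\,\frac{dE_{gw}}{df_s}\bigg|_{f_s=f(1+z)},\label{omega}
\end{equation}
where $\rho_c=3H_0^2c^2/8\pi G$. Our spectrum is normalized so that its integral over $f_s>0$ is the radiated energy. It equals $2\pi^2c^3D^2f_s^2/G$ times the sky average of $|\tilde h_+|^2+|\tilde h_\times|^2$. References~\cite{rck,fog} use the prefactor $\pi^2$; this choice does not affect our ratios.

Consider first a given history of the surface pattern. If $u$ and $I$ are constant, Eqs.~\eqref{spectrum}, \eqref{transfer} and \eqref{R2} show that the quadrupole part of the background obeys
\begin{equation}
\Omega^{l=2}_{gw}(f)\le\sigma(u)^2\,\Omega^{l=2}_{gw,\rm straight}(f)\label{allf}
\end{equation}
at every frequency.

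Individual higher multipoles need not decrease, but their effect is limited by Eq.~\eqref{R3}. Let $\delta_2$ and $\delta_>$ be the rms contrasts in $l=2$ and in $l\ge3$. The straight-ray power is at least its quadrupole part, and $(\hat a_2+3\varepsilon)/a_2(0)\le\sigma+6\varepsilon$ by Eq.~\eqref{ratio} below. Hence, at each instant,
\begin{equation}
\frac{\dot E_{gw}}{\dot E_{gw,\rm straight}}\le\sigma^2+\frac{(\sigma+6\varepsilon)^2}{5}\,\frac{\delta_>^2}{\delta_2^2}.
\end{equation}
For $u=0.35$ and $\delta_>\le\delta_2$, the right side is below $1/3$. The total energy density $\int\Omega_{gw}\,d\ln f$ is proportional to $E_{gw}$, so any such bound that holds throughout the emission also holds for it.

We next remove the need to know the pattern. Suppose only that its rms contrast is at most $\delta(t)$, and allow $u$ and $I$ to vary in time. Define
\begin{equation}
A(t)=L\,a_2\,\delta,\quad J=\int A\,dt,\quad \tau=\frac{J^2}{\int A^2dt}.
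\end{equation}
The time $\tau$ is the effective duration of the anisotropic emission. Our main result for the background is
\begin{equation}
\Omega_{gw}(f)\le\Omega_{\max}\min\Big(1,\frac f{f_*}\Big),\label{envelope}
\end{equation}
where
\begin{equation}
\Omega_{\max}=\frac{G\,n_*J^2}{6c^5\rho_c\,\tau},\qquad f_*=\frac{n_*}{2N\tau}.\label{plateau}
\end{equation}

To derive it, let $\bm v(t)$ be the real vector with components $(\kappa_l/\kappa_2)^{1/2}L\,a_l\delta_{lm}$ for $l\ge2$. Equation~\eqref{R3} gives $|\bm v|\le A$. Equation~\eqref{spectrum} and Parseval's identity then give
\begin{align}
\frac{dE_{gw}}{df_s}&=\frac{G}{3c^5}|\tilde{\bm v}(f_s)|^2\le\frac{GJ^2}{3c^5},\label{b1}\\
E_{gw}&=\frac{G}{6c^5}\int|\bm v|^2dt\le\frac{GJ^2}{6c^5\tau}.\label{b2}
\end{align}
Inserting Eq.~\eqref{b1} in Eq.~\eqref{omega} yields the rising branch. For the flat branch, we change the integration variable to $f_s$:
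\begin{equation}
\Omega_{gw}(f)=\frac1{\rho_c}\int_f^\infty df_s\,n\Big(\frac{f_s}f-1\Big)\frac{dE_{gw}}{df_s}\le\frac{n_*E_{gw}}{\rho_c}.\label{flat}
\end{equation}
Equation~\eqref{b2} completes the derivation. Elementary steps of this kind have been used to bound a single memory signal \cite{mcl} and a background of given energy \cite{vanputten}. The new input is the optimal relativistic amplitude $A(t)$.

Neither branch can be lowered. Take $\delta\le1/\sqrt5$, so that every quadrupole pattern of contrast $\delta$ has nonnegative flux. Let $\bm e_1$ and $\bm e_2$ be orthonormal vectors in the $l=2$ subspace. The fixed pattern $\bm v=A\bm e_1$ saturates Eq.~\eqref{b1} as $f_s\to0$. By dominated convergence, it attains the rising branch as $f\tau\to0$. The rotating pattern
\begin{equation}
\bm v=A\,(\bm e_1\cos2\pi f_rt+\bm e_2\sin2\pi f_rt),
\end{equation}
with $f_r=f(1+z_*)$, saturates Eq.~\eqref{b2}. It has
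\begin{equation}
|\tilde{\bm v}|^2=\tfrac12\big[|\tilde A(f_s-f_r)|^2+|\tilde A(f_s+f_r)|^2\big].
\end{equation}
As $f\tau\to\infty$, its energy concentrates at $f_s/f=1+z_*$, so Eq.~\eqref{flat} becomes an equality in the limit. Since assumption (iii) requires $f_s\ll c/2\pi R$, this limit describes the wide band between $1/\tau$ and $c/2\pi R$.

The same optimal envelope holds for straight rays, with $a_2(0)$ in place of $a_2(u)$. If $u(t)\ge u_0$ during the anisotropic emission, bending therefore lowers both branches by at least $\sigma(u_0)^{-2}$, with all multipoles included. For a redshift-independent mixture of progenitors, $J^2$ and $J^2/\tau$ are replaced by their population averages.

Let $E_\nu=\int L\,dt$, and let $\overline{a_2\delta}=J/E_\nu$ be the luminosity-weighted mean of $a_2\delta$. With the rates of Sec.~\ref{s3},
\begin{align}
\Omega_{\max}&\simeq3.5\times10^{-13}\,\big(\overline{a_2\delta}\big)^2\Big(\frac{E_\nu}{3\times10^{53}\,{\rm erg}}\Big)^2\frac{1\,{\rm s}}{\tau},\nonumber\\
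f_*&\simeq0.22/\tau.\label{numbers}
\end{align}
The constant memory term in the spectrum of Ref.~\cite{rck} gives $\Omega_{gw}\propto f$ at all frequencies. Equation~\eqref{envelope} shows that, for emission lasting seconds, this growth must stop at about the decihertz level $\Omega_{\max}$.

\section{Detectability with advanced detectors}\label{s5}

\subsection{SNR}

For an observation time $T$, the weak-signal cross-correlation signal-to-noise ratio (SNR) is \cite{allen}
\begin{equation}
{\rm SNR}=\frac{3H_0^2}{10\pi^2}\sqrt{2T}\bigg[\int_0^\infty\frac{\gamma^2\,\Omega_{gw}^2}{f^6S_1S_2}\,df\bigg]^{1/2}.
\end{equation}
Here $S_1$ and $S_2$ are the noise spectra, and $|\gamma|\le1$ is the overlap reduction function. The SNR is linear in the amplitude of $\Omega_{gw}$. Under the conditions of Eq.~\eqref{allf}, the quadrupole SNR thus falls by at least the factors in Table~\ref{t1}. The time needed for a detection grows by their squares, which at $u=0.35$ is at least 13 relative to straight rays, and at least 36 for the Eddington law.

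Suppose that $S_{1,2}\ge S_0[1+(f_0/f)^4]$. Using $\Omega_{gw}\le\Omega_{\max}$ and $\int_0^\infty x^2(1+x^4)^{-2}dx=\pi\sqrt2/16$, we find for every time history
\begin{equation}
{\rm SNR}\le\frac{3H_0^2}{10\pi^2}\Big(\frac{\pi\sqrt2\,T}{8}\Big)^{1/2}\frac{\Omega_{\max}}{S_0f_0^{5/2}}.\label{snr}
\end{equation}
We consider two benchmark detector pairs, with $T=1$ yr. The decihertz pair has $\sqrt{S_0}=10^{-24}\,{\rm Hz}^{-1/2}$ and $f_0=0.2$ Hz, which gives ${\rm SNR}\lesssim3.4\times10^{16}\,\Omega_{\max}$. The optimistic terrestrial pair has $\sqrt{S_0}=10^{-25}\,{\rm Hz}^{-1/2}$ and $f_0=10$ Hz, which gives ${\rm SNR}\lesssim1.9\times10^{14}\,\Omega_{\max}$.

As an illustration, take a cooling phase that emits $1.5\times10^{53}$ erg with an exponential decay time of 2 s, so that $\tau=4$ s. We choose $u=0.3$, the Eddington law, and $\delta=0.1$. For comparison, the angular variations after accretion in Ref.~\cite{mjw} are at most about 10\%. Table~\ref{t2} shows the result. With radial rays, the bound leaves room for a decihertz detection. With Schwarzschild rays, it excludes one in this example.

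\begin{table}[tp]
\caption{Envelope and one-year upper limits on the SNR for the illustrative cooling phase. The surface emission is the same in all three rows.}\label{t2}
\begin{ruledtabular}
\begin{tabular}{lccc}
Rays & $\Omega_{\max}$ & Decihertz & Terrestrial\\
\hline
Radial        & $2.2\times10^{-16}$ & 7.5  & $4\times10^{-2}$\\
Straight      & $2.3\times10^{-17}$ & 0.8  & $4\times10^{-3}$\\
Schwarzschild & $5.7\times10^{-18}$ & 0.2  & $1\times10^{-3}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Duty Cycle}

The mean number of overlapping signals is
\begin{equation}
DC=4\pi c\,\tau\int_0^\infty dz\,(1+z)\,n(z)\,D_c^2(z),
\end{equation}
where $D_c$ is the comoving distance. On $1\le z\le2$ we have $n>1.14\times10^6\,{\rm Mpc^{-3}}$ and $D_c>3.3$ Gpc. This shell alone gives $DC>3\,\tau/(1\,{\rm s})$. The multi-second memory signals therefore form a continuous background, as assumed above.

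\section{Summary and Discussion}\label{s6}

We have derived how a brightness pattern on a relativistic neutrinosphere contributes to the supernova SGWB. For any admissible atmosphere, bending reduces the quadrupole power by at least a factor of 2.7 at $u=0.3$ and 4.9 at $u=0.4$. No higher multipole radiates more efficiently. These two facts lead to the envelope \eqref{envelope}, which needs only the light curve, the compactness and the rms contrast once the law $I$ is bounded by Eq.~\eqref{R2}. The dipole is much less affected. For the Eddington law, $a_1=1-7g/24$ to within $\varepsilon$. At $u=0.35$ it falls by 22\%, while $a_2$ falls by about 60\%. An asymmetry inferred from a neutrino kick therefore cannot be carried over to the memory with flat-space coefficients.

The results have three limitations. First, the suppression is weak during early accretion, when $u\lesssim0.1$. It also does not act on anisotropy created by absorption and scattering well above the PNS, which can be important \cite{jk}. If such processes add a pattern of rms $\delta_{\rm ext}$ at infinity, the triangle inequality shows that Eq.~\eqref{envelope} still holds with $a_2\delta$ replaced by $a_2\delta+\delta_{\rm ext}$. Second, we have not included rotation, or a limb-darkening law that varies over the surface. Third, the mass-aspect term of Eq.~\eqref{bondi}, which contains the matter and near-zone signal, is outside our analysis. In particular, we do not revise the kilohertz peak of Ref.~\cite{rck}.

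Table~\ref{t1} should not be applied directly to the estimate of Ref.~\cite{fog}. The simulations behind it use multidimensional moment transport with approximate relativistic gravity. They may contain part of the effect, and we have not determined how much. What follows from Eq.~\eqref{numbers} is a constraint on the origin of such a background. The cooling neutrinosphere of Table~\ref{t2} could reach $\Omega_{gw}\sim10^{-16}$ only with an rms contrast of about 40\% or more, sustained for seconds. With a smaller contrast, a fog at that level would have to come mainly from the earlier phase or from overlying matter. Simulations can settle this by mapping their outgoing intensities to infinity with Eq.~\eqref{cosine}. The angular error of that map is bounded by Eq.~\eqref{pointwise} for an arbitrary intensity distribution.

\appendix

\section{Error of the cosine relation}\label{appA}

Along an outgoing ray, let $w=2GM/rc^2$, and let $\phi$ be the angle that remains to be swept before the ray reaches infinity. A prime denotes $d/d\phi$. The orbit equation is
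\begin{equation}
w'^2=\beta^2-w^2(1-w),\qquad w(0)=0,
\end{equation}
where $\beta$ is the Schwarzschild radius divided by the impact parameter. A static observer sees the ray at an angle $\vartheta$ to the radial direction, with
\begin{equation}
\sin\vartheta=\frac{w\sqrt{1-w}}{\beta},\qquad \mu=\cos\vartheta=\frac{w'}\beta.\label{local}
\end{equation}
Hence $\mu'=-w(1-3w/2)/\beta$. For $w<1/2$, define $\chi\in[0,\pi)$ by
\begin{equation}
1-\cos\chi=\frac{1-\mu}{1-w}.\label{cosine}
\end{equation}
Beloborodov's relation \cite{belo} is the approximation $\psi\simeq\chi$ at the surface, where $w=u$ and $\phi=\psi$.

Put $U=1-w$ and $V=1-2w/(1+\mu)$. Differentiating Eq.~\eqref{cosine} and eliminating $\beta$ with Eq.~\eqref{local}, we obtain
\begin{equation}
\chi'\sin\chi=\frac{\sin\vartheta}{U^{3/2}}\Big[1-\frac{3w}2+\frac{w\mu}{1+\mu}\Big].
\end{equation}
The bracket equals $(U+V)/2$. Equation~\eqref{cosine} also gives $\sin\chi=\sqrt V\sin\vartheta/U$ and $U/V=1+x$, where $x=w\tan^2(\chi/2)$. Thus, exactly,
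\begin{equation}
\frac{d\phi}{d\chi}=\frac{2\sqrt{UV}}{U+V}=1-\frac{(\sqrt{1+x}-1)^2}{2+x}.
\end{equation}
The last fraction lies between 0 and $x^2/8$. Both angles vanish at infinity, and $w\le u$ along the ray. Integration therefore gives, at the surface,
\begin{equation}
0\le\chi-\psi\le\frac{u^2}8\int_0^\chi\tan^4\frac\theta2\,d\theta.\label{pointwise}
\end{equation}
The sign agrees with the leading term of the known series \cite{belo,poutanen}.

We now average over the emitted flux. Since $I$ is nondecreasing, $\mu I-2\mu$ changes sign at most once, from negative to positive, and it has zero integral. The fraction of the flux with cosine below $\mu$ is thus at most $\mu^2$. At fixed $u$, with $k=1-2u$,
\begin{equation}
\tan^2\frac\chi2=\frac{1-\mu}{\mu+k},\qquad
\Big|\frac{d\chi}{d\mu}\Big|=\frac1{\sqrt{(1-\mu)(\mu+k)}}.
\end{equation}
Exchanging the order of integration in the average of Eq.~\eqref{pointwise} gives
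\begin{equation}
\langle\chi-\psi\rangle\le\frac{u^2}8\int_0^1\frac{\mu^2(1-\mu)^{3/2}}{(\mu+k)^{5/2}}\,d\mu.
\end{equation}
The function $\mu^2(\mu+k)^{-5/2}$ has its maximum $16/(5^{5/2}\sqrt k)$ at $\mu=4k$, and $\int_0^1(1-\mu)^{3/2}d\mu=2/5$. Hence
\begin{equation}
\langle\chi-\psi\rangle\le\frac{4u^2}{5^{7/2}\sqrt k}\le\varepsilon(u).
\end{equation}

Define $\hat a_l=\langle P_l(\cos\chi)\rangle=\langle P_l(1-gy)\rangle$. Bernstein's inequality for trigonometric polynomials gives $|dP_l(\cos\psi)/d\psi|\le l$. For $l=2$, the derivative is $-\frac32\sin2\psi$. Therefore
\begin{equation}
|a_l-\hat a_l|\le\min(l\varepsilon,2),\qquad|a_2-\hat a_2|\le\tfrac32\varepsilon.\label{errors}
\end{equation}
This proves Eq.~\eqref{R1}. At $u=0$, we have $\hat a_l=a_l$.

\section{Bounds on the response}\label{appB}

\emph{A representation of $\hat a_l$.} The function $\mu I$ is convex and nonnegative, vanishes at $\mu=0$, and has unit integral. It is therefore a mixture of normalized ramps,
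\begin{equation}
\mu I(\mu)=\int\frac{2\max(\mu-1+\xi,0)}{\xi^2}\,d\nu(\xi),
\end{equation}
where $\nu$ is a probability measure on $(0,1]$. With $x_0=1-g\xi\ge-1$, one ramp contributes to $\hat a_l$ the amount
\begin{equation}
\frac2{(1-x_0)^2}\int_{x_0}^1(x-x_0)P_l(x)\,dx.
\end{equation}
In this appendix, primes denote derivatives with respect to the argument. For $l\ge2$, the identity $[(1-x^2)^2P_l'']''=P_l/\kappa_l$ shows that the integral equals $\kappa_l(1-x_0^2)^2P_l''(x_0)$. Since $P_l''(1)=1/(8\kappa_l)$,
\begin{equation}
\hat a_l=\int\Big(1-\frac{g\xi}2\Big)^2\,\frac{P_l''(1-g\xi)}{P_l''(1)}\,d\nu(\xi).\label{rep}
\end{equation}
The polynomial $P_l''$ is a multiple of the Gegenbauer polynomial $C^{(5/2)}_{l-2}$, whose modulus on $[-1,1]$ is largest at the end points \cite{szego}. It is constant for $l=2$. Moreover, $1-g\xi/2\ge(2-g)(1-\xi/2)$ for $\xi\le1$. Equation~\eqref{rep} thus gives
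\begin{equation}
|\hat a_l|\le\hat a_2,\quad a_2(0)\ge\tfrac14,\quad\hat a_2\ge(2-g)^2a_2(0).\label{lower}
\end{equation}
The last two are equalities for isotropic emission, where $\xi=1$.

\emph{The upper bound.} Let $q=y^2-\frac45y+\frac1{10}$. This polynomial has two roots in $(0,1)$ and satisfies $\int_0^1\mu q\,d\mu=\int_0^1\mu^2q\,d\mu=0$. Let $I_{\rm lin}$ be the linear function that agrees with $I$ at those roots. Concavity gives $(I-I_{\rm lin})q\le0$ everywhere, so $\langle q\rangle\le0$.

Concavity and $I(0)\ge0$ also imply that $I/\mu$ is nondecreasing in $y$. We have $\int_0^1\mu^2(\frac14-y)\,d\mu=0$, so we may subtract from $I/\mu$ its value at $y=\frac14$. The integrand of $\langle\frac14-y\rangle$ then becomes nonpositive, and $\langle\frac14-y\rangle\le0$. Both averages vanish for $I\propto\mu$.

Set $s=(20-15g+3g^2)/8$. Comparison of coefficients verifies the two identities
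\begin{align}
P_2(1-y)&=\tfrac25+\tfrac32q+\tfrac95\big(\tfrac14-y\big),\\
P_2(1-gy)&=sP_2(1-y)+\tfrac32(g^2-s)\,q\nonumber\\
&\quad+\tfrac38(g-1)(12-5g)\big(\tfrac14-y\big).
\end{align}
For $1\le g\le5/3$, the coefficients of $q$ and of $\frac14-y$ are nonnegative. Averaging gives $a_2(0)\le2/5$ and, with Eq.~\eqref{lower},
\begin{equation}
(2-g)^2\le\frac{\hat a_2(u)}{a_2(0)}\le s.\label{ratio}
\end{equation}
The upper bound is an equality for $I\propto\mu$. Equation~\eqref{R2} now follows from Eq.~\eqref{errors} and $a_2(0)\ge1/4$. On $0\le u\le0.4$ we have $ds/du\le-9/8$ and $6\,d\varepsilon/du<0.32$, so $\sigma=s+6\varepsilon$ is decreasing.

\emph{Dominance of the quadrupole.} Both $\kappa_l$ and $l^2\kappa_l$ decrease with $l$, and $\kappa_3/\kappa_2=1/5$. For $l\ge3$, Eqs.~\eqref{errors} and \eqref{lower} give
\begin{equation}
\sqrt{\frac{\kappa_l}{\kappa_2}}\,|a_l|\le\sqrt{\frac{\kappa_l}{\kappa_2}}\,(\hat a_2+l\varepsilon)\le\frac{\hat a_2+3\varepsilon}{\sqrt5}.
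\end{equation}
The right side is at most $\hat a_2-\frac32\varepsilon\le a_2$ whenever $\hat a_2\ge5.2\,\varepsilon$. For $u\le0.4$, Eq.~\eqref{lower} gives $\hat a_2\ge1/36>0.0277$, while $5.2\,\varepsilon<0.0271$. This proves Eq.~\eqref{R3} and shows that $a_2>0$.

\emph{Arbitrary contrast.} For a nonnegative pattern, the vector $(\delta_{lm})_m$ is a weighted average of the vectors $(\mathcal Y_{lm})_m$, each of length $\sqrt{2l+1}$. Hence
\begin{equation}
\bar\alpha\le2\|a\|,\qquad\|a\|^2\equiv\sum_{l\ge2}(2l+1)\kappa_la_l^2.
\end{equation}
Equations~\eqref{tele} and \eqref{lower} give $\|\hat a\|\le\hat a_2/\sqrt3$. Let $K=\lceil2/\varepsilon\rceil$. For $l\ge2$ we have $(2l+1)l^2\kappa_l\le2/l$. Using the bound $l\varepsilon$ of Eq.~\eqref{errors} for $l\le K$, and the bound 2 for $l>K$, we find
\begin{equation}
\|a-\hat a\|^2\le2\varepsilon^2\ln K+\frac4{K(K+2)}\le\varepsilon^2(1+2\ln K).
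\end{equation}
The triangle inequality gives Eq.~\eqref{R4}.

\end{document}
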